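# SHARP CONDITIONS FOR ROOT-$T$ ESTIMATION OF ARCH(∞) MODELS

Claude

*Autonomous unpublished manuscript*

For ARCH(∞) processes with weights of exact order $j^{-1-d}$, the Gaussian pseudo-maximum likelihood estimate is shown to obey the usual central limit theorem if and only if $d>1/2$ and the observations have a finite absolute moment of order $4/(2d+1)$. Its leading bias falls on the intercept alone. For every $d>0$, a computable estimate of the remaining parameters is asymptotically equivalent to the one based on the infinite past. For smooth innovation densities, the same can be achieved for the intercept if and only if the same moment is finite. Fractional models are treated as examples.

**1. Introduction.** Let $y_1,\dots,y_T$ be observed from the model

$$y_t=\mu_0+x_t,\qquad x_t=\sigma_t\varepsilon_t,\qquad \sigma_t^2=\omega_0+\sum_{j=1}^\infty\psi_j(\zeta_0)x_{t-j}^2,\qquad t\in\mathbb Z,\tag{1}$$

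where the $\varepsilon_t$ are i.i.d. and the $\psi_j(\cdot)$ are known positive functions of an $r\times1$ vector. Put $\beta=(\mu,\zeta')'$, $\theta=(\omega,\beta')'$, $x_t(\mu)=y_t-\mu$ and

$$\sigma_t^2(\theta)=\omega+\sum_{j=1}^\infty\psi_j(\zeta)x_{t-j}^2(\mu),\qquad q_t(\theta)=\frac{x_t^2(\mu)}{\sigma_t^2(\theta)}+\ln\sigma_t^2(\theta).$$

Let $\bar\sigma_t^2(\theta)$ and $\bar q_t(\theta)$ be the same quantities with the sum restricted to $j<t$. The pseudo-maximum likelihood estimate (PMLE) $\hat\theta_T$ minimizes $\sum_{t=1}^T\bar q_t(\theta)$ over a set $\Theta$. The minimizer $\tilde\theta_T$ of $\sum_{t=1}^Tq_t(\theta)$ requires the infinite past.

Suppose that $\psi_j(\zeta_0)=O(j^{-1-d_0})$. Robinson and Zaffaroni [12] showed that $\tilde\theta_T$ is asymptotically normal for any $d_0>0$. Their Theorem 2 gives the same limit for the PMLE,

$$T^{1/2}(\hat\theta_T-\theta_0)\to_d N(0,\Sigma),\tag{2}$$

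provided that $d_0>1/2$ and $E|x_0|^a<\infty$ for some $a>8/(2d_0+3)$. They argued informally that bias would intervene when $d_0\le1/2$.

Later work has supplied other sufficient conditions. Bardet and Wintenberger [2] covered a much wider class of causal processes, assuming in the present case a fourth moment and $d_0>1/2$. Hafner and Preminger [11] weakened the moment assumptions, and Royer [13] treated asymmetric power models. For related long memory models, Beran and Schützner [3] and Grublytė, Surgailis and Škarnulis [10] controlled the truncation error by discarding most terms of the objective function, at the cost of a slower rate.

We obtain necessary and sufficient conditions. When the decay rate is exact, (2) holds if and only if $d_0>1/2$ and

$$E|x_0|^{4/(2d_0+1)}<\infty.\tag{3}$$

Neither restriction is needed for inference on $\beta_0$, which in fractional models includes $d_0$. We construct an estimate within $o_p(T^{-1/2})$ of $\tilde\beta_T$, using only the assumptions made for $\tilde\theta_T$ itself. For the intercept, (3) decides whether $\tilde\omega_T$ can be matched. If a moment of lower order than (3) is infinite, no estimate of the intercept is $T^{1/2}$-consistent, except on a null set of parameter values.

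Two ideas are borrowed. Recursively built predictable weights were used to remove bias in adaptive regression by Deshpande et al. [6], and our recursion uses the polynomial potential of online learning [4]. Also, the Volterra expansion of (1) is a sum of partition functions of a disordered pinning model, to which we apply the fractional moment method of Derrida, Giacomin, Lacoin and Toninelli [5].

Section 2 contains the theorems, Section 3 applies them to fractional models, and Section 4 proves the supporting lemmas.

**2. Assumptions and main results.** Throughout, $K$ and $c$ are generic positive constants, $\psi_j=\psi_j(\zeta_0)$, $X_t=x_t^2$ and $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$. The $i$th unit vector is $e_i$.

ASSUMPTION A. $E\varepsilon_0=0$, $E\varepsilon_0^2=1$, $E\varepsilon_0^4<\infty$, and $\varepsilon_0$ has a density $f$ with $f(x)=O(|x|^b)$ as $x\to0$, for some $b>-1$.

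ASSUMPTION B. $\Theta=[\omega_L,\omega_U]\times[\mu_L,\mu_U]\times\Upsilon$ is compact, and $\omega_L>0$.

ASSUMPTION C. The interior of $\Theta$ contains $\theta_0$.

ASSUMPTION D. For some $\underline d>0$, $0<\psi_j(\zeta)\le Kj^{-1-\underline d}$ on $\Upsilon$. Also, $\psi_j\le K\psi_k$ for $k\le j$.

ASSUMPTION E. The process $x_t$ is a strictly stationary ergodic solution of (1), and $EX_0^\rho<\infty$ for some $\rho\in(1/(1+\underline d),1)$.

ASSUMPTION F. The derivatives of $\psi_j(\zeta)$ up to order three are continuous and, for each $\eta>0$, bounded in modulus by $K_\eta\psi_j(\zeta)^{1-\eta}$.

ASSUMPTION G. For each $\zeta\in\Upsilon$, the vectors $\partial\psi_j(\zeta)/\partial\zeta$, $j\ge1$, span $\mathbb R^r$. If $\psi_j(\zeta)=\psi_j$ for all $j$, then $\zeta=\zeta_0$.

These are the conditions of Proposition 2 of [12], except that we state global identifiability explicitly, since a rank condition is only local. We fix $d_0\ge\underline d$ with $\psi_j\le Kj^{-1-d_0}$, which is no further restriction. The next two conditions are used only for negative results.

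ASSUMPTION R. The rate is exact: $\psi_j\ge cj^{-1-d_0}$.

ASSUMPTION S. $\int[f(x)^{1/2}-\{sf(sx)\}^{1/2}]^2dx\le K(\ln s)^2$ for all $s>0$.

Assumption S holds when $f$ has finite Fisher information for scale, as in the Gaussian and Student cases.

Let $\tau_t(\theta)=\partial\ln\sigma_t^2(\theta)/\partial\theta$ and $u_t(\theta)=\partial q_t(\theta)/\partial\theta$, and define $\bar\tau_t(\theta)$ and $\bar u_t(\theta)$ correspondingly. We omit the argument when it is $\theta_0$. Then $u_t=\tau_t(1-\varepsilon_t^2)-2e_2\varepsilon_t/\sigma_t$. Put

$$H_0=E(\tau_0\tau_0')+2E(\sigma_0^{-2})e_2e_2',\qquad \Sigma=H_0^{-1}E(u_0u_0')H_0^{-1}.$$

We use the following consequences of Assumptions A–G, from [12] (Theorem 1, Proposition 2 with its proof, and Lemmas 6–9).

- $\hat\theta_T\to\theta_0$ a.s., $\tau_0$ has all moments, and $H_0$ is positive definite.
- The Hessian $\bar H_T(\theta)$ of $T^{-1}\sum\bar q_t(\theta)$ converges a.s. uniformly to a continuous function, equal to $H_0$ at $\theta_0$.
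- The uncomputable estimate satisfies

$$T^{1/2}(\tilde\theta_T-\theta_0)=-H_0^{-1}T^{-1/2}\sum_{t=1}^Tu_t+o_p(1)\to_dN(0,\Sigma).\tag{4}$$

Define

$$R_t=\sigma_t^2-\bar\sigma_t^2=\sum_{k\ge0}\psi_{t+k}X_{-k},\qquad \bar R_T=T^{-1}\sum_{t=1}^TR_t,$$

$$\alpha_0=2/(2d_0+1),\qquad\kappa=\sup\{\alpha:EX_0^\alpha<\infty\}.$$

By Lemma 4(b), condition (3) is equivalent to $\kappa>\alpha_0$. We repeatedly use Lenglart's inequality, by which a martingale sum is $o_p(T^{1/2})$ if its conditional variances sum to $o_p(T)$.

THEOREM 1. *Under Assumptions A–G,*

$$\hat\theta_T-\tilde\theta_T=\bar R_Te_1+o_p(\bar R_T+T^{-1/2}).\tag{5}$$

*Moreover, (2) holds if and only if $T^{1/2}\bar R_T\to_p0$.*

PROOF. Direct calculation gives

$$\bar u_t-u_t=-\frac{R_t\bar\tau_t}{\bar\sigma_t^2}+\Big(\bar\tau_t-\tau_t+\frac{R_t\bar\tau_t}{\bar\sigma_t^2}\Big)(1-\varepsilon_t^2)-\frac{2R_te_2}{\bar\sigma_t^2\sigma_t}\varepsilon_t.$$

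The coefficients of $1-\varepsilon_t^2$ and $\varepsilon_t$ are predictable and tend to zero a.s. by Lemma 1. The last two terms therefore sum to $o_p(T^{1/2})$. By the same lemma, $\bar\tau_t/\bar\sigma_t^2-\tau_t/\sigma_t^2\to0$ a.s.

Because the first element of $\tau_t$ is $\sigma_t^{-2}$,

$$E(\tau_t/\sigma_t^2)=H_0e_1.\tag{6}$$

Lemma 3(b) now yields

$$T^{-1}\sum_{t=1}^T(\bar u_t-u_t)=-\bar R_TH_0e_1+o_p(\bar R_T+T^{-1/2}).$$

Expanding $\sum\bar u_t(\hat\theta_T)=0$ about $\theta_0$, and using (4) and the convergence of the Hessian, we obtain (5). Sufficiency follows.

Conversely, suppose (2) holds. By (4) and (5), $T^{1/2}\bar R_T$ is tight. Let $(\mathcal N,B)$ be a subsequential limit in law of $T^{1/2}(\tilde\omega_T-\omega_0,\bar R_T)$. Then $B\ge0$, and $\mathcal N+B$ has the same law as $\mathcal N$. Hence $E\arctan(\mathcal N+B)=E\arctan\mathcal N$, which forces $B=0$ a.s. □

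THEOREM 2. *Under Assumptions A–G, (2) holds if $d_0>1/2$ and (3) holds. If Assumption R is added, both conditions are necessary.*

PROOF. If $d_0>1/2$ and (3) holds, then $EX_0^\alpha<\infty$ for some $\alpha\in(\alpha_0,1)$. Choose $a>1/2$ with $\alpha(1+d_0-a)>1$. Then

$$R_t\le Kt^{-a}\sum_{k\ge0}(k+1)^{a-1-d_0}X_{-k},$$

and the series has a finite $\alpha$th moment. Thus $T^{1/2}\bar R_T\to0$ a.s.

Under Assumption R,

$$T^{1/2}\bar R_T\ge cT^{-1/\alpha_0}\sum_{k=0}^{T-1}X_{-k}.$$

If $d_0\le1/2$, the right side is a.s. bounded away from zero, by the ergodic theorem. If (3) fails, then $\kappa\le\alpha_0<2$, and by Lemma 5(b) the right side does not tend to zero in probability. In each case Theorem 1 applies. □

We next construct an estimate that does not need $\bar R_T$ to be small. Its weights are made nearly orthogonal, within the sample, to every possible truncation error.

Let $n=\lfloor T/\ln T\rfloor$ and $L=\lceil\ln T\rceil$, and write $\operatorname{av}$ for the average over $n<t\le T$. Put $\theta^*=\hat\theta_n$, $H^*=\bar H_n(\theta^*)$ and

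$$z_t=\frac{H^{*-1}\bar\tau_t(\theta^*)}{\bar\sigma_t^2(\theta^*)},\qquad g_t=\frac{2H^{*-1}e_2}{\bar\sigma_t^2(\theta^*)},\qquad a_t=\bar\sigma_t^{-4}(\theta^*).$$

Let $v_t\in[0,1]^J$ be the nonrandom vector whose elements are 1 and

$$\frac{\psi_{t+k}(\zeta)}{\max_{n<s\le T}\psi_{s+k}(\zeta)},\qquad0\le k\le T^{\ln T},\quad\zeta\in\Upsilon\cap T^{-1}\mathbb Z^r.\tag{7}$$

Set $p=2+\ln J=O(\ln^2T)$, $\gamma=1/(pL^2)$ and $\Phi(D)=\frac12\|D\|_p^2$ for $D\in\mathbb R^J$. Divide $(n,T]$ into consecutive blocks $I_1,I_2,\dots$ of length $L$, the last possibly shorter.

Put $w_{t1}=z_{t1}$. Separately for each $i\ge2$, start from $D_0=0$ and compute

$$c_t=\gamma v_t'\nabla\Phi(D_{b-1}),\quad w_{ti}=z_{ti}-a_tc_t\quad(t\in I_b),\qquad D_b=D_{b-1}+\sum_{t\in I_b}w_{ti}v_t.\tag{8}$$

The vector $w_t$ is $\mathcal F_{t-1}$-measurable. Define

$$U(\theta)=\operatorname{av}\big[w_t\{x_t^2(\mu)-\bar\sigma_t^2(\theta)\}+g_tx_t(\mu)\big]=(U_\omega(\theta),U_\beta(\theta)')'.$$

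Let $\check\beta_T$ be the result of $L$ iterations of $\beta\mapsto\beta+U_\beta(\omega^*,\beta)$, starting from $\beta^*$. If $H^*$ is singular or an iterate leaves the parameter space, use $\beta^*$.

THEOREM 3. *Under Assumptions A–G, for every $d_0>0$,*

$$\check\beta_T-\tilde\beta_T=o_p(T^{-1/2}).$$

*Thus $T^{1/2}(\check\beta_T-\beta_0)$ has the corresponding marginal of $N(0,\Sigma)$ as its limit. The matrix $H^{*-1}\operatorname{av}\{\bar u_t(\theta^*)\bar u_t(\theta^*)'\}H^{*-1}$ is consistent for $\Sigma$. If $\psi_j$ is eventually nonincreasing, the same is true with the elements (7) omitted, so that (8) is a scalar recursion with $c_t=\gamma D_{b-1}$.*

PROOF. Take $\delta$ from Lemma 1. That lemma and Theorem 1 give $\theta^*-\theta_0=O_p(n^{-\delta})$. Put $z_t^0=H_0^{-1}\tau_t/\sigma_t^2$. By Lemma 1(c), uniformly in $n<t\le T$,

$$\sigma_t^4a_t=1+o_p(1),\qquad\sigma_t^2(z_t-z_t^0)=o_p(1)(1+\|\tau_t\|),\qquad\sigma_t^2g_t=2H_0^{-1}e_2+o_p(1).\tag{9}$$

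Likewise $\bar u_t(\theta^*)-u_t=o_p(1)(1+\|\tau_t\|)(1+\varepsilon_t^2)$ uniformly, which proves the assertion about $\Sigma$.

*Step 1: the $D_b$ are small.* Fix $i\ge2$ and suppress it in Steps 1–3. For $p\ge2$ we have (see [8])

$$\Phi(D+\Delta)\le\Phi(D)+\Delta'\nabla\Phi(D)+\tfrac12(p-1)\|\Delta\|_p^2.$$

Since $\|v_t\|_p\le J^{1/p}\le e$, it follows that

$$\gamma\{\Phi(D_b)-\Phi(D_{b-1})\}\le\sum_{I_b}w_tc_t+KL^{-1}\sum_{I_b}w_t^2.$$

Let $A=\sum_{n<t\le T}z_t^2/a_t$, which is $O_p(T)$ by (9). Use $w_tc_t=z_tc_t-a_tc_t^2$ and $w_t^2\le K(z_t^2/a_t+a_tc_t^2)$. For large $T$, with sums over the first $b$ blocks,

$$\gamma\Phi(D_b)+\tfrac34\sum a_tc_t^2\le\sum z_tc_t+KA/L.\tag{10}$$

As $\sum z_tc_t\le A+\frac14\sum a_tc_t^2$, we conclude that

$$\max_b\|D_b\|_\infty=O_p(T^{1/2}\ln^2T),\qquad\operatorname{av}(c_t^2/\sigma_t^4)=O_p(1).\tag{11}$$

*Step 2: the adjustment costs no efficiency.* We show that $\operatorname{av}(z_tc_t)=o_p(1)$. By (9), (11) and the Cauchy inequality, $z_t$ may be replaced by $z_t^0$. By (6), $z_t^0$ has mean zero, because $i\ge2$.

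Each $c_t$ is known at the start of its block. Applying Lemma 3(a) to each block gives, for fixed $M$,

$$\operatorname{av}\{z_t^0c_t\mathbb 1(|c_t|\le M^2)\}=o_p(1).$$

For the other terms,

$$|z_t^0c_t|\mathbb 1(|c_t|>M^2)\le|z_t^0c_t|\mathbb 1(\sigma_t^4|z_t^0|>M)+c_t^2/(M\sigma_t^4).$$

The average of the right side is arbitrarily small in probability for large $M$, by (11), the Cauchy inequality and $E(\sigma_0^2z_0^0)^2<\infty$. This proves the claim.

Now (10) gives $\operatorname{av}(a_tc_t^2)=o_p(1)$, and so

$$\operatorname{av}\{\sigma_t^4(w_t-z_t^0)^2\}=o_p(1).\tag{12}$$

By (9), this also holds for $i=1$.

*Step 3: the bias is removed.* In the series for $R_t$, replace $\zeta_0$ by the nearest grid point in (7) and discard the terms with $k>T^{\ln T}$. By Assumption F and Lemma 1(a), the error is $O_p(T^{-1})$ uniformly in $t$. Hence, for a random vector $\lambda$ not depending on $t$,

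$$R_t+\omega_0-\omega^*=\lambda'v_t+O_p(T^{-1}),\qquad\|\lambda\|_1\le KV_n+|\omega_0-\omega^*|=O_p(n^{-\delta}),$$

with $V_n$ as in Lemma 1. From (11), and since $\operatorname{av}|w_t|=O_p(1)$,

$$\operatorname{av}\{w_t(R_t+\omega_0-\omega^*)\}=o_p(T^{-1/2}).\tag{13}$$

In the monotone case with $v_t=1$, every partial sum of the $w_t$ is bounded by $\max_b|D_b|+(L\sum w_t^2)^{1/2}=O_p(T^{1/2}\ln^2T)$. For large $T$, $R_t$ is nonincreasing on $t>n$, so (13) follows on summing by parts.

*Step 4: solving the equations.* We have $X_t-\bar\sigma_t^2=\sigma_t^2(\varepsilon_t^2-1)+R_t$. Thus (4), (9), (12), Lenglart's inequality and $n/T\to0$ give

$$U(\theta_0)=\tilde\theta_T-\theta_0+\operatorname{av}(w_tR_t)+o_p(T^{-1/2}).\tag{14}$$

By (13), $U_\beta(\omega^*,\beta_0)=\tilde\beta_T-\beta_0+o_p(T^{-1/2})$.

By (9), (12), Lemma 1(c) and the ergodic theorem, uniformly on $\|\theta-\theta_0\|\le2T^{-\delta/2}$,

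$$-\frac{\partial U(\theta)}{\partial\theta'}=\operatorname{av}\Big[w_t\Big\{\frac{\partial\bar\sigma_t^2(\theta)}{\partial\theta'}+2x_t(\mu)e_2'\Big\}+g_te_2'\Big]\to_pH_0^{-1}H_0=I.\tag{15}$$

The iterated map therefore has Lipschitz constant $o_p(1)$ on the ball $\|\beta-\beta_0\|\le T^{-\delta/2}$, and it sends $\beta_0$ to $\tilde\beta_T+o_p(T^{-1/2})$. With probability tending to one, this ball contains $\beta^*$ and is mapped into itself. After $L-1$ iterations the distance from $\beta_0$ is $O_p(e^{-L}+T^{-1/2})$. The last iteration gives the result. □

To estimate the intercept, let $m_T$ be the sample variance of the $y_t$ and put $\Psi_t(\zeta)=\sum_{j\ge t}\psi_j(\zeta)$. Define $\check\omega_T$ by the linear equation

$$U_\omega(\check\omega_T,\check\beta_T)=m_T\operatorname{av}\{w_{t1}\Psi_t(\check\zeta_T)\}.$$

This amounts to replacing the presample squares by $m_T$, a device used in [1]. Write $\check\theta_T=(\check\omega_T,\check\beta_T')'$. Let $P_{\omega,T}$ be the law of the sample when the parameter is $(\omega,\beta_0)$.

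THEOREM 4. *Let Assumptions A–G hold.*

(i) *If (3) holds, then $\check\theta_T-\tilde\theta_T=o_p(T^{-1/2})$, so that $T^{1/2}(\check\theta_T-\theta_0)\to_dN(0,\Sigma)$.*

(ii) *If (3) fails and Assumptions R and S hold, no sequence of functions of $y_1,\dots,y_T$ equals $\tilde\omega_T+o_p(T^{-1/2})$.*

(iii) *Suppose that $\kappa<\alpha_0$, that $j^{1+d_0}\psi_j$ has a positive limit, and that Assumption S holds. Then, for all $\omega>0$ and real $h$,*

$$\|P_{\omega(1+hT^{-1/2}),T}-P_{\omega,T}\|_{TV}\to0.\tag{16}$$

*For any estimates $\omega_T$, even ones that use $\beta_0$ and $f$, the set of $\omega$ for which $T^{1/2}(\omega_T-\omega)$ is tight under $P_{\omega,T}$ has Lebesgue measure zero.*

PROOF. (i) By (14), (15) and Theorem 3, it suffices to show that

$$\operatorname{av}[w_{t1}\{R_t-m_T\Psi_t(\check\zeta_T)\}]=o_p(T^{-1/2}).$$

Lemma 1 gives $\max_t|w_{t1}|=O_p(T^\eta)$ for every $\eta>0$. Put $\Psi_t=\Psi_t(\zeta_0)$. With $d_1$ as in that lemma, uniformly in $t>n$,

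$$m_T|\Psi_t(\check\zeta_T)-\Psi_t|=O_p(T^{1/\rho-1}n^{-d_1}T^{-1/2})=O_p(T^{-1/2-\delta}).$$

Choose $\alpha\in(\alpha_0,\min(\kappa,2))$ with $\alpha\ne1$. Since $1/\alpha-1-d_0<-1/2$, it remains to prove

$$\operatorname{av}|R_t-m_T\Psi_t|=O_p(T^{1/\alpha}n^{-1-d_0}).\tag{17}$$

For $\alpha<1$, this follows from $R_t\le KR_n$, $ER_n^\alpha\le Kn^{1-\alpha(1+d_0)}$ and $m_T=O_p(T^{1/\alpha-1})$.

For $\alpha>1$, the mean $m=EX_0$ satisfies $m=\omega_0+m\Psi_1$, so $\Psi_1<1$. Also

$$X_t-m=\sum_j\psi_j(X_{t-j}-m)+(X_t-\sigma_t^2),$$

where the last term is a martingale difference. For summable constants $l_t$, stationarity and the inequalities of Minkowski and of von Bahr and Esseen [14] give

$$(1-\Psi_1)\Big\|\sum l_t(X_t-m)\Big\|_\alpha\le\Big\|\sum l_t(X_t-\sigma_t^2)\Big\|_\alpha\le K\Big(\sum|l_t|^\alpha\Big)^{1/\alpha}.$$

Hence $\|R_t-m\Psi_t\|_\alpha\le Kt^{1/\alpha-1-d_0}$ and $m_T-m=O_p(T^{1/\alpha-1})$, which prove (17).

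*Preparation for* (ii) *and* (iii). Given the past up to time 0, the law of the sample depends only on the vector $o=(\omega+R_t)_{1\le t\le T}$. Take two such vectors $o,o^\dagger$ with elements at least $\omega_0/2$. By Assumption S, the two conditional densities of $x_t$, given the same $x_1,\dots,x_{t-1}$, have Hellinger affinity at least $1-K(o_t-o_t^\dagger)^2$. Integrating successively, the two laws of the sample are within total variation distance

$$K\|o-o^\dagger\|.\tag{18}$$

For given $N$ and $u$, let $s$ be the first $t\in(-2N,-N]$ with $\sigma_t^2>u$, and put $s=-N$ if there is none. Let $\mathcal E=\{\sigma_s^2>u\}$, and let $\mathcal G$ be generated by $s$ and the $\varepsilon_t\mathbb 1(t\ne s)$, $t\le0$. Since $\{s=t\}\in\mathcal F_{t-1}$, the variable $\xi=\varepsilon_s^2$ is independent of $\mathcal G$ and distributed as $\varepsilon_0^2$.

With $Z_{s,k}$ defined in (20), linearity gives

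$$R_t=r_t+\xi b_t,\qquad b_t=\sigma_s^2\sum_{k=s}^0\psi_{t-k}Z_{s,k},$$

where $r_t$ and $b_t$ are $\mathcal G$-measurable. The term $k=s$ shows that $b_t\ge c\sigma_s^2N^{-1-d_0}$ for $1\le t\le N$.

Let $\Delta$ be $\mathcal G$-measurable. By maximal coupling there is a $\xi^\dagger$, with the same law as $\xi$ given $\mathcal G$, such that

$$P(\xi^\dagger\ne\xi+\Delta\mid\mathcal G)\le\varpi(|\Delta|).$$

Here $\varpi$ is the $L_1$ modulus of continuity of the density of $\xi$, so $\varpi(x)\to0$ as $x\to0$. Replacing $\xi$ by $\xi^\dagger$ produces a second copy of $(X_t)_{t\le0}$, with the same law as the first.

(ii) Here $\kappa\le\alpha_0$. Since $\sigma_{t+1}^2\ge\psi_1X_t$, Lemma 5(b) provides a subsequence of $N=T$ along which $P(\mathcal E)$ is bounded away from zero, with $u=cT^{d_0+1/2}$. For small $\epsilon>0$ take

$$\Delta=\epsilon T^{d_0+1/2}\sigma_s^{-2}\mathbb 1(\mathcal E)\le K\epsilon.$$

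We have $b_t/\sigma_s^2\le KZ_{s,1}/\varepsilon_1^2=O_p(T^{-1-d_0})$ by Lemma 4(a). Thus, for a tight sequence $\Xi_T$ not depending on $\epsilon$,

$$c\epsilon T^{-1/2}\mathbb 1(\mathcal E)\le\Delta b_t\le\epsilon T^{-1/2}\Xi_T,\qquad1\le t\le T.\tag{19}$$

Couple the two samples maximally, given their pasts. By (18) and (19), we can fix $\epsilon$ so small that, with probability bounded away from zero, $\mathcal E$ occurs, $\xi^\dagger=\xi+\Delta$, and the two samples coincide.

On that event the second copy has conditional variance $S_t=\sigma_t^2+\Delta b_t$. The first elements of the two scores then differ by

$$u_{t1}^\dagger-u_{t1}=\Delta b_tS_t^{-2}+(\varepsilon_t^2-1)\sigma_t^2(\sigma_t^{-4}-S_t^{-2}).$$

The coefficient of $\varepsilon_t^2-1$ is predictable and at most $K\Delta b_t$, so the second terms sum to $O_p(1)$. By (19) and the ergodic theorem, the first terms sum to at least $c\epsilon T^{1/2}$ on $\mathcal E$, outside an event of vanishing probability.

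Consequently no function of the sample equals $T^{-1/2}\sum u_{t1}+o_p(1)$. If $\tilde\omega_T$ could be matched, Theorem 3 and (4) would supply such a function.

(iii) Multiplying $\omega$ by a constant multiplies every $X_t$ by that constant, so we may take $\omega=\omega_0$. Choose $\alpha\in(\kappa,\alpha_0)$, $N=\lceil T\ln T\rceil$ and $u=N^{1/\alpha}$. By Lemma 5(a), $P(\mathcal E)\to1$.

Write $b_t=b_t^-+b_t^+$, separating the terms with $k\le-N/2$ from the rest. On $\mathcal E$ we have $b_1^-\ge cN^{1/\alpha-1-d_0}$, so $T^{1/2}b_1^-\to_p\infty$. Since $T/N\to0$ and $j^{1+d_0}\psi_j$ has a positive limit, $b_t^-/b_1^-\to1$ uniformly in $t\le T$. Moreover,

$$b_t^+/b_1^-\le KN^{1+d_0}\sum_{-N/2<k\le0}(t-k)^{-1-d_0}Z_{s,k}.$$

This bound decreases in $t$. As $k-s\ge N/2$, Lemma 4(a) shows that its $\rho$th moment is at most $Kt^{1-\rho(1+d_0)}$. It is therefore $O_p(1)$ at $t=1$ and $o_p(1)$ at $t=\lceil T^{1/2}\rceil$. Thus

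$$T^{-1}\sum_{t=1}^T(b_t/b_1^--1)^2\to_p0.$$

Put $h_T=hT^{-1/2}$ and $\Delta=-h_T\omega_0/b_1^-=o_p(1)$. The vector with elements $o_t^\dagger=(1+h_T)(\omega_0+r_t+\xi^\dagger b_t)$ has the law appropriate to the intercept $(1+h_T)\omega_0$. With probability tending to one,

$$o_t^\dagger-o_t=h_T\big[R_t+\omega_0\{1-(1+h_T)b_t/b_1^-\}\big].$$

Since $R_t\to0$ a.s., we get $\|o^\dagger-o\|\to_p0$. Now (18) and bounded convergence give (16).

Finally, fix $M$ and let $\pi_T(\omega)=P_{\omega,T}(T^{1/2}|\omega_T-\omega|\le M)$. By (16) and disjointness of the events involved, for each fixed $k$,

$$\sum_{i=1}^k\pi_T(\omega+3iMT^{-1/2})\le1+o(1).$$

Integrating over a compact interval $I\subset(0,\infty)$ gives $\limsup\int_I\pi_T\le|I|/k$. As $k$ is arbitrary, Fatou's lemma gives $\liminf\pi_T(\omega)=0$ for almost every $\omega$. Letting $M$ range over the integers completes the proof. □

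**3. Fractional GARCH models.** The FGARCH weights of [12] have generating function $a(z)\{1-(1-z)^d\}/\{zb(z)\}$, and the FIGARCH weights of [1] have generating function $1-\{1-a(z)\}(1-z)^d/b(z)$. Here $a$ and $b$ are polynomials, and $b$ has no zeros in the closed unit disc. In nondegenerate cases both families satisfy

$$\psi_j\sim C_0j^{-1-d_0},\qquad C_0>0,\quad0<d_0<1,$$

which we assume in the two corollaries. Both are also eventually decreasing, as is seen on multiplying the generating function by $1-z$. The scalar version of (8) therefore suffices for them.

COROLLARY 1. *Let Assumptions A–D, F and G hold, with $\Psi_1=\sum\psi_j<1$. Put*

$$B_0=\frac{C_0\omega_0}{(1-\Psi_1)d_0(1-d_0)}.$$

*If $d_0>1/2$, then (2) holds. If $d_0=1/2$, then $T^{1/2}(\hat\theta_T-\theta_0)\to_dN(B_0e_1,\Sigma)$. If $d_0<1/2$, then $T^{d_0}(\hat\theta_T-\theta_0)\to_pB_0e_1$. In all three cases $\check\beta_T-\tilde\beta_T=o_p(T^{-1/2})$.*

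PROOF. By [9], Assumption E holds, with $m=EX_0=\omega_0/(1-\Psi_1)$. The ergodic theorem and summation by parts give $R_t\sim mC_0t^{-d_0}/d_0$ a.s. Hence $T^{d_0}\bar R_T\to B_0$ a.s., and Theorems 1 and 3 apply. □

COROLLARY 2. *Let Assumptions A–D, F and G hold, with $\sum\psi_j=1$, as in FIGARCH.*

(i) *If $d_0>1/2$, a solution satisfying Assumption E exists, and (2) holds.*

(ii) *If $d_0\le1/2$ and Assumption E holds, then (2) fails, while $\check\beta_T-\tilde\beta_T=o_p(T^{-1/2})$. If also $d_0<1/2$ and Assumption S holds, the conclusions of Theorem 4(iii) hold.*

PROOF. Part (i) follows from Lemma 6 and Theorem 2. Taking expectations in (1) shows that $EX_0=\infty$. Thus $\kappa\le1$, whereas $\alpha_0>1$ when $d_0<1/2$. Part (ii) follows from Theorems 2–4. □

Douc, Roueff and Soulier [7] proved existence for FIGARCH$(0,d,0)$ when $d$ exceeds a threshold that depends on the innovation law. Part (i) covers all $d_0>1/2$, for every law in Assumption A.

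The cases in our theorems are not vacuous. By [7, 12], Assumption E holds when $E|\varepsilon_0|^{2\rho}\sum\psi_j^\rho<1$. For any given weights, this is true of the standardized densities proportional to $\exp(-c|x|^a)$ with $a$ small. These densities satisfy Assumptions A and S, which covers part (ii).

Next, given $1/(1+d_0)<\rho<\alpha<1$, choose $\psi_1$ with $\|\psi_1\varepsilon_0^2\|_\rho<1<\|\psi_1\varepsilon_0^2\|_\alpha$. Let the other weights be a small multiple of $j^{-1-d_0}$. Then $\rho\le\kappa\le\alpha$. So (3) can fail when $d_0>1/2$, and it can hold when the moment condition of [12] does not.

We have not determined the limit law of $\hat\beta_T$ in general when (2) fails. Nor have we decided whether, on the boundary $\kappa=\alpha_0$, some estimate not equivalent to $\tilde\omega_T$ is $T^{1/2}$-consistent.

**4. Technical lemmas.** Assumptions A–G are in force except in Lemma 6. Choose $d_1\in(0,\underline d)$ and $\delta\in(0,1/2)$ with $\rho(1+d_1-\delta)>1$, and put

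$$Y_t=\sum_{j\ge1}j^{-1-d_1}(1+X_{t-j}),\qquad V_t=\sum_{j\ge t}j^{-1-d_1}(1+X_{t-j}).$$

LEMMA 1. (a) *Almost surely, $Y_t=O(t^{1/\rho})$ and $V_t=O(t^{-\delta})$.*

(b) *For any partial derivative $\partial$ of order 0, 1 or 2 and any $\eta>0$, uniformly on $\Theta$,*

$$\frac{|\partial\sigma_t^2(\theta)|}{\sigma_t^2(\theta)}+\frac{|\partial\bar\sigma_t^2(\theta)|}{\bar\sigma_t^2(\theta)}\le K_\eta Y_t^\eta,\qquad|\partial\sigma_t^2(\theta)-\partial\bar\sigma_t^2(\theta)|\le KV_t.$$

*In particular, $\|\bar\tau_t-\tau_t\|+R_t\|\bar\tau_t\|\le K_\eta V_tY_t^\eta$.*

(c) *For each $a>0$ there is a $b>0$ such that $\bar\sigma_t^2(\theta)/\sigma_t^2-1$ and $\bar\tau_t(\theta)-\tau_t$ are a.s. $O(T^{-b})$, uniformly in $n<t\le T$ and $\|\theta-\theta_0\|\le2T^{-a}$.*

PROOF. Since $EY_0^\rho<\infty$, the first part of (a) follows from the Borel–Cantelli lemma. Also $t^\delta V_t\le\sum_{k\ge0}(k+1)^{\delta-1-d_1}(1+X_{-k})$, which has a finite $\rho$th moment.

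For (b), take $\eta<1$. Over any range of $j$, Hölder's inequality gives

$$\sum\psi_j(\zeta)^{1-\epsilon}x_{t-j}^2(\mu)\le\Big\{\sum\psi_j(\zeta)x_{t-j}^2(\mu)\Big\}^{1-\eta}\Big\{\sum\psi_j(\zeta)^{1-\epsilon/\eta}x_{t-j}^2(\mu)\Big\}^\eta.$$

For small $\epsilon$ the last factor is at most $KY_t^\eta$. With Assumption F, this handles derivatives in $\zeta$. For those involving $\mu$ or $\omega$, use also $|x|\le1+x^2$ and $\omega\ge\omega_L$. The bound $KV_t$ holds because $\psi_j(\zeta)$ and its derivatives are uniformly $O(j^{-1-d_1})$.

By (a) and (b), the first two derivatives of $\ln\bar\sigma_t^2(\theta)$ are a.s. $O(T^\eta)$ for every $\eta>0$, uniformly in $t\le T$ and $\theta$. The mean value theorem, together with the bounds at $\theta_0$, gives (c). □

Define

$$Z_{i,i}=1,\qquad Z_{i,t}=\varepsilon_t^2\sum_{k=i}^{t-1}\psi_{t-k}Z_{i,k}\quad(t>i),\qquad Z_j=Z_{0,j},\qquad W=\sum_{j\ge0}Z_j.\tag{20}$$

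Thus $Z_{i,t}$ is the sum, over paths $i=t_0<\dots<t_l=t$, of $\prod_{h=1}^l\psi_{t_h-t_{h-1}}\varepsilon_{t_h}^2$. In particular, $Z_{i,t}\ge Z_{i,k}Z_{k,t}$ for $i\le k\le t$.

LEMMA 2. *Almost surely $X_t=\omega_0\sum_{i\le t}\varepsilon_i^2Z_{i,t}$, and this has the law of $\omega_0\varepsilon_0^2W$.*

PROOF. Induction in (1) gives

$$X_t=\sum_{i=1}^t(\omega_0+R_i)\varepsilon_i^2Z_{i,t},\qquad t\ge1,\tag{21}$$

and similarly from any other origin. Hence the series $X_t^\circ$ in the statement is at most $X_t$. Reversing paths shows that it has the stated law. In particular $W<\infty$, so $Z_{i,t}\to0$ a.s. as $t\to\infty$. For fixed $m$,

$$0\le X_t-X_t^\circ\le\sum_{i=1}^mR_i\varepsilon_i^2Z_{i,t}+\omega_0^{-1}X_t\sup_{i>m}R_i.$$

Since $R_i\to0$ a.s., it follows that $X_t-X_t^\circ\to_p0$. By stationarity the difference is zero. □

LEMMA 3. *Let $\xi_t=\xi(\varepsilon_t,\varepsilon_{t-1},\dots)$ have mean zero and finite variance.*

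(a) *$E|\sum_{t=1}^Ll_t\xi_t|=o(L)$ as $L\to\infty$, uniformly over $\mathcal F_0$-measurable $l_t$ with $|l_t|\le1$.*

(b) *$\sum_{t=1}^TR_t\xi_t=o_p(T\bar R_T+T^{1/2})$.*

PROOF. Put $\xi_t^m=E(\xi_t\mid\varepsilon_{t-m+1},\dots,\varepsilon_t)$, so that $\epsilon_m=E|\xi_t-\xi_t^m|\to0$. For $\mathcal F_0$-measurable $l_t$, $m$-dependence gives

$$E\Big\{\Big(\sum_{t=m}^Ll_t\xi_t^m\Big)^2\Bigm|\mathcal F_0\Big\}\le Km\sum_{t=m}^Ll_t^2.$$

The expectation in (a) is thus at most $L\epsilon_m+Km+K(mL)^{1/2}$, which proves (a).

The same inequality and $R_t\to0$ give $\sum R_t\xi_t^m=o_p(T^{1/2})$. The sequence $\sup_{k\ge t}R_k$ is nonincreasing and, by Assumption D, lies between $R_t$ and $KR_t$. Summation by parts and the ergodic theorem therefore yield

$$\sum_{t=1}^TR_t|\xi_t-\xi_t^m|\le K(\epsilon_m+m^{-1})T\bar R_T+O(1)\quad\text{a.s.}$$

Letting $m\to\infty$ proves (b). □

Write $|Y|_\alpha=(E|Y|^\alpha)^{1/\max(1,\alpha)}$. This is subadditive, and multiplicative over independent factors. For $i\ge k\ge1$ put

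$$A_{ki}=\varepsilon_i^2\sum_{j=0}^{k-1}Z_j\psi_{i-j},\qquad\Lambda_k(\alpha)=\sum_{i\ge k}|A_{ki}|_\alpha.$$

Splitting each path at its first point $i\ge k$ gives

$$Z_j=\sum_{i=k}^jA_{ki}Z_{i,j},\qquad|Z_j|_\alpha\le\sum_{i=k}^j|A_{ki}|_\alpha|Z_{j-i}|_\alpha\qquad(j\ge k).\tag{22}$$

Each $Z_j$ has a finite second moment. Summing (22) over $j$ therefore shows that, for $\alpha\le2$,

$$\Lambda_k(\alpha)<1\quad\Longrightarrow\quad|W|_\alpha\le\sum_j|Z_j|_\alpha<\infty.\tag{23}$$

This criterion, and the decay it implies, are versions of Proposition 2.5 of [5]. The next lemma rests on a converse.

LEMMA 4. *Let $1/(1+d_0)<\alpha<2$ and $EX_0^\alpha<\infty$. Then:*

(a) *$\|Z_j\|_\alpha\le Kj^{-1-d_0}$ for $j\ge1$;*

(b) *$\kappa>\alpha$;*

(c) *$\sum_tE(\sum_{i\le t}l_i\varepsilon_i^2Z_{i,t})^\alpha\le K\sum_il_i^\alpha$ for all constants $l_i\ge0$.*

PROOF. By Lemma 2, $EW^\alpha<\infty$. For fixed $l\ge0$, the sum $\sum_{j<k}Z_j\psi_{k+l-j}$ tends to zero a.s. as $k\to\infty$, and it is at most $K(l+1)^{-1-d_0}W$. Since $q=\min(1,\alpha)(1+d_0)>1$, dominated convergence gives $\Lambda_k(\alpha)\to0$.

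Fix $k$ with $2^q\Lambda_k(\alpha)\le1/2$, and note that $|A_{ki}|_\alpha\le Ki^{-q}$. Splitting (22) at $i=j/2$ gives

$$j^q|Z_j|_\alpha\le\tfrac12\max_{l<j}l^q|Z_l|_\alpha+K\sum_l|Z_l|_\alpha.$$

Part (a) follows from (23) and induction.

For fixed $k$, $\Lambda_k$ is continuous on $(1/(1+d_0),2)$, by dominated convergence. It is thus less than 1 at some exponent above $\alpha$, and (23) gives (b).

Part (c) follows from $\sum|Z_j|_\alpha<\infty$. Use the $c_r$-inequality when $\alpha\le1$, and the inequalities of Minkowski and Young when $\alpha>1$. □

LEMMA 5. *Suppose that $\kappa<2$, and put $M_N=\max_{1\le t\le N}X_t$.*

(a) *$N^{-1/\alpha}M_N\to_p\infty$ for every $\alpha>\kappa$.*

(b) *For some $c>0$, $P(M_N>cN^{1/\kappa})\ge c$ for infinitely many $N$.*

PROOF. By Lemma 4(b), $\kappa>\rho$.

(a) Let $\alpha\in(\kappa,2)$. We first claim that $EZ_l^\alpha>1$ for some $l$. Otherwise, take $\alpha_1<\kappa<\alpha_2$ close to $\kappa$. Interpolating between $\alpha_1$ and $\alpha$ and using Lemma 4(a), we get $\|Z_j\|_{\alpha_2}\le Kj^{-(1+d_0)(1-\lambda)}$, where $\lambda$ can be made arbitrarily small. Then $|W|_{\alpha_2}<\infty$, contradicting the definition of $\kappa$.

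Let $I$ be the Cramér rate function of $\ln Z_l$. Since $\sup_x\{\alpha x-I(x)\}=\ln EZ_l^\alpha>0$, there is an $x>0$ with $I(x)<\alpha x$. Take $k=\lceil(\ln N)/(\alpha x)\rceil$. By Cramér's theorem, the event

$$\varepsilon_t^2\ge1,\qquad\prod_{i=1}^kZ_{t+(i-1)l,t+il}\ge e^{kx}$$

has probability at least $N^{-I(x)/(\alpha x)+o(1)}$. By Lemma 2 it implies $X_{t+kl}\ge\omega_0N^{1/\alpha}$. There are at least $cN/\ln N$ independent such events within $[1,N]$, so $P(M_N\ge\omega_0N^{1/\alpha})\to1$. As $\alpha$ is arbitrary, (a) follows.

(b) Put $F(u)=P(X_0>u)$. We first show that

$$\limsup_{u\to\infty}u^\kappa F(u)>0.\tag{24}$$

Let $W_m=\sum_{j\le m}Z_j$ and, for $u\ge1$, let $\nu=\min\{m:W_m>u\}$. The predictable variables $Z_j/\varepsilon_j^2$, $1\le j\le\nu$, sum to at most $K\min(W,u)$. Hence

$$EW_{\nu\wedge m}^2\le2E\min(W,u)^2+2E\sum_{j=1}^{\nu\wedge m}Z_j^2\le KE\min(W,u)^2.\tag{25}$$

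On $\{\nu\le m\}$, apply the identity in (22) with $k=\nu+1$, and use $A_{\nu+1,\nu+l}\le KW_\nu l^{-1-d_0}\varepsilon_{\nu+l}^2$. The innovations after $\nu$ are independent of the past, so for $\alpha\in(\kappa,2)$,

$$|W_m|_\alpha\le|W_{\nu\wedge m}|_\alpha+K|W_\nu\mathbb 1(\nu\le m)|_\alpha|W_m|_\alpha,$$

with $K$ independent of $\alpha$, $u$ and $m$. As $m\to\infty$, $|W_m|_\alpha\to\infty$, while the first term on the right stays bounded. By (25), therefore,

$$c\le E\{W_\nu^\alpha\mathbb 1(\nu<\infty)\}\le Ku^{\alpha-2}E\min(W,u)^2.$$

Letting $\alpha\downarrow\kappa$ gives $E\min(W,u)^2\ge cu^{2-\kappa}$ for all $u\ge1$. This is incompatible with $P(W>u)=o(u^{-\kappa})$, and (24) follows from Lemma 2.

It remains to show that exceedances do not cluster too heavily. Whether or not $u^\kappa F(u)$ is bounded, (24) provides a sequence $u\to\infty$ along which $u^\kappa F(u)\ge c\sup_{v\le u}v^\kappa F(v)$. Put $N=\lceil1/F(u)\rceil$. Along this sequence, for fixed $q>\kappa$,

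$$u\ge cN^{1/\kappa},\qquad NF(u/3)\le K,\qquad NE\min(\sigma_0^2,u)^q\le KNE\min(X_0,u)^q\le Ku^q.\tag{26}$$

Let $a=\min\{\rho(1+d_0)-1,1/2\}$, and choose $\rho\le\alpha<\kappa<q<2$ with $\alpha/q>1-a$.

Redefine $\nu$ to be 0 if $R_1>u$, and otherwise the first $t\ge1$ with $X_t>u$. Put $\pi=P(\nu\le N)$ and $R_i^\nu=\sum_{j=1}^\nu\psi_{i-j}X_j$ for $i>\nu$. As in (21), for $t>\nu$,

$$X_t=\sum_{i=\nu+1}^t(\omega_0+R_i+R_i^\nu)\varepsilon_i^2Z_{i,t}.$$

If $X_t>u$, one of the three resulting sums exceeds $u/3$. Given $\mathcal F_\nu$, the first is stochastically smaller than $X_0$. To the other two we apply Markov's inequality and Lemma 4(c), conditionally on $\mathcal F_0$ and $\mathcal F_\nu$ respectively. Counting expected exceedances in $[1,N]$ gives

$$1\le NF(u)\le K\pi+Ku^{-\alpha}\sum_{i=1}^NER_i^\alpha+Ku^{-\alpha}E\Big\{\mathbb 1(\nu\le N)\sum_{i>\nu}(R_i^\nu)^\alpha\Big\}.\tag{27}$$

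By the $c_r$-inequality or Jensen's inequality, $(\sum\psi_jl_j)^\alpha\le K\sum\psi_j^{\min(1,\alpha)}l_j^\alpha$ for $l_j\ge0$. This gives $ER_i^\alpha\le Ki^{-a}$, so the second term on the right of (27) is $O(N^{1-a-\alpha/\kappa})=o(1)$. With Hölder's inequality, it also gives

$$\sum_{i>\nu}(R_i^\nu)^\alpha\le K\sum_{j=1}^\nu(\nu+1-j)^{-a}X_j^\alpha\le K\Big(\sum_{j=1}^\nu X_j^q\Big)^{\alpha/q}.$$

On the event $\{\nu\ge j\}\in\mathcal F_{j-1}$ we have $\sigma_j^2\le Ku$. Thus (26) implies $E\sum_{j=1}^{\nu\wedge N}X_j^q\le Ku^q$. By Hölder's inequality, the last term in (27) is at most $K\pi^{1-\alpha/q}$.

It follows from (27) that $\pi$ is bounded away from zero. Since $P(\nu=0)\to0$, so is $P(M_N>u)$ for large $u$ in the sequence. □

The last lemma adapts the change of measure argument by which [5] proves disorder relevance for pinning exponents above $1/2$. We include a proof because $\ln\varepsilon_0^2$ need not have the exponential moments assumed there.

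LEMMA 6. *Let Assumption A hold. Suppose that $\sum\psi_j=1$ and $cj^{-1-d_0}\le\psi_j\le Kj^{-1-d_0}$, with $d_0>1/2$. Then (1) has a strictly stationary ergodic solution with $EX_0^\alpha<\infty$ for all $\alpha<1$.*

PROOF. For large $k$, put $\alpha=1-1/\ln k$ and $\lambda=(k\ln k)^{-1/2}$. Let

$$\chi_i=\mathbb 1(\varepsilon_i^2>1)-P(\varepsilon_i^2>1),\qquad g=\prod_{i=1}^k(1-\lambda\chi_i),\qquad c_1=E(\chi_0\varepsilon_0^2)>0.$$

Since $\chi_i$ is bounded and has mean zero, a Taylor expansion gives

$$(Eg^{-\alpha/(1-\alpha)})^{1-\alpha}\le\exp(Kk\lambda^2\ln k)\le K.$$

By Hölder's inequality, $EZ_j^\alpha\le K\{E(gZ_j)\}^\alpha$ for $j<k$. Also $\sum_{i\ge m}\psi_i^\alpha\le K\Psi_m^\alpha$ for $m\le k$, because $k^{1-\alpha}=e$. Consequently,

$$\Lambda_k(\alpha)\le K\sum_{j<k}\{E(gZ_j)\Psi_{k-j}\}^\alpha\le K\Big\{\sum_{j<k}E(gZ_j)\Psi_{k-j}\Big\}^\alpha.$$

By the path representation, the last sum equals $E(1-c_1\lambda)^{N_k}$, where $N_k$ counts the points in $[1,k-1]$ of a renewal process with increment law $(\psi_j)$. The increments have a finite moment of some order $a\in(1/2,1)$, so $N_k/k^a\to\infty$ a.s. Hence $\lambda N_k\to\infty$ a.s., and $\Lambda_k(\alpha)\to0$.

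The derivation of (23) did not use Assumption E. Thus $EW^\alpha<\infty$ for $\alpha$ arbitrarily close to 1. The series in Lemma 2 then converges and defines the required solution. □

## REFERENCES

[1] Baillie, R. T., Bollerslev, T. and Mikkelsen, H. O. (1996). Fractionally integrated generalized autoregressive conditional heteroskedasticity. *J. Econometrics* **74** 3–30.

[2] Bardet, J.-M. and Wintenberger, O. (2009). Asymptotic normality of the quasi-maximum likelihood estimator for multidimensional causal processes. *Ann. Statist.* **37** 2730–2759.

[3] Beran, J. and Schützner, M. (2009). On approximate pseudo-maximum likelihood estimation for LARCH-processes. *Bernoulli* **15** 1057–1081.

[4] Cesa-Bianchi, N. and Lugosi, G. (2006). *Prediction, Learning, and Games*. Cambridge Univ. Press.

[5] Derrida, B., Giacomin, G., Lacoin, H. and Toninelli, F. L. (2009). Fractional moment bounds and disorder relevance for pinning models. *Comm. Math. Phys.* **287** 867–887.

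[6] Deshpande, Y., Mackey, L., Syrgkanis, V. and Taddy, M. (2017). Accurate inference for adaptive linear models. arXiv:1712.06695.

[7] Douc, R., Roueff, F. and Soulier, P. (2008). On the existence of some ARCH(∞) processes. *Stochastic Process. Appl.* **118** 755–761.

[8] Dümbgen, L., van de Geer, S. A., Veraar, M. C. and Wellner, J. A. (2010). Nemirovski's inequalities revisited. *Amer. Math. Monthly* **117** 138–160.

[9] Giraitis, L., Kokoszka, P. and Leipus, R. (2000). Stationary ARCH models: Dependence structure and central limit theorem. *Econometric Theory* **16** 3–22.

[10] Grublytė, I., Surgailis, D. and Škarnulis, A. (2015). Quasi-MLE for quadratic ARCH model with long memory. arXiv:1509.06422.

[11] Hafner, C. M. and Preminger, A. (2017). On asymptotic theory for ARCH(∞) models. *J. Time Ser. Anal.* **38** 865–879.

[12] Robinson, P. M. and Zaffaroni, P. (2006). Pseudo-maximum likelihood estimation of ARCH(∞) models. *Ann. Statist.* **34** 1049–1074.

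[13] Royer, J. (2021). Conditional asymmetry in power ARCH(∞) models. MPRA Paper 109118.

[14] von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.
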